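# Heavy-Traffic Universality of Redundancy Systems via Single-Server Comparisons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cardinaels, Borst and van Leeuwaarden proved that a redundancy system with assignment constraints and a unique bottleneck behaves in heavy traffic like a multi-class single-server queue. We give a short proof of their theorem for both cancellation mechanisms. The queue length vector is bounded above by that of a single-server queue plus a remainder of bounded mean, while the mean number of jobs is at least that of the same queue. These two one-sided bounds force the vectors to stay within bounded expected distance of each other. The argument also yields convergence of all moments and an explicit convergence rate, and it does not depend on how jobs are assigned to idle servers.

**Keywords:** redundancy scheduling, assignment constraints, heavy-traffic limit, state space collapse, coupling.

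## 1 Introduction

In data centers, call centers and many other service systems, a job can be handled by only some of the servers. Under redundancy scheduling the job is copied to all of these. The spare copies are withdrawn when one copy finishes service (cancel-on-completion, c.o.c.) or begins service (cancel-on-start, c.o.s.).

Cardinaels, Borst and van Leeuwaarden [5] showed that the details of the constraints disappear in heavy traffic. If exactly one set of job types becomes critically loaded, then the scaled number of jobs is asymptotically exponential, and it is divided among the critical types in proportion to their arrival rates. We derive this theorem from an inequality that holds at every stable load.

**Related literature.** The proof in [5] starts from the product-form distributions for c.o.c. [9] and c.o.s. [1, 2], which are surveyed in [8]. It computes the joint probability generating function (PGF) as a sum over all ordered lists of distinct job types and then isolates the dominant terms. The c.o.s. case requires a further sum over ordered lists of idle servers. In [6] the same authors treat several simultaneous bottlenecks, both analytically and through a probabilistic reading of the same PGF. Mean waiting times in heavy traffic are studied in [3, 10].

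Three ingredients of our proof come from earlier work.

- The recursion (5) is due to Bonald, Comte and Mathieu [4, Theorem 1], who use it to compute normalization constants and mean queue lengths. We reprove it and read it as an identity in distribution. The resulting Lemma 1 is a relative of the mixture representations in [5, Appendix B] and [6].
- Adan, Kleiner, Righter and Weiss [1, Section 4] compare the two mechanisms in the two-server N-system by driving them with common Poisson clocks. Lemma 2 applies this coupling to general constraints.
- Bounding a system from below by a pooled single-server queue is standard; see for example [7].

**Main contributions.** The simplification rests on one observation: a componentwise upper bound and a lower bound on a single mean already imply the state space collapse. We therefore never compute the PGF, enumerate orderings of job types, or determine which terms dominate. Moreover, an upper bound passes from c.o.c. to c.o.s. by a sample-path inclusion, so the c.o.s. product form is not needed. The only queueing result quoted in the proof of the main theorem is the c.o.c. product form, which is also the starting point of [5].

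To our knowledge, the bound in Proposition 1 is new, as is the extension of the theorem to general assignment rules for idle servers.

**Organization of the paper.** Section 2 specifies the model, Section 3 states the results, and Section 4 proves them. Section 5 mentions two further questions. The appendix, which the main proof does not use, recovers the companion result of [5] on the non-critical job types.

## 2 Model description and preliminaries

### 2.1 Model description

There are $N$ servers with speeds $\mu_1,\dots,\mu_N>0$ and average speed $\mu$. A job type is a non-empty set $S$ of compatible servers, and $\mathcal S$ is the collection of job types. Servers that belong to no type play no role and are left out. Type-$S$ jobs arrive according to independent Poisson processes of rates $\lambda_S=N\lambda p_S$, where $p_S>0$ and $\sum_S p_S=1$.

Each job places a replica at every compatible server, and every server works in order of arrival. Replica sizes are exponential with unit mean and independent across jobs. Under c.o.c. the replicas of one job are independent as well.

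Under c.o.s. a job that finds several compatible servers idle must choose one of them. We allow any rule, possibly randomized, that depends on the job type and on the list of idle servers ordered by idle time. This includes assignment to the longest idle server (ALIS) and the rule of [11], both covered in [5], as well as uniformly random assignment.

For a set of types $A\subseteq\mathcal S$, write
$$
\mathcal N(A)=\bigcup_{S\in A}S,\qquad \mu_A=\sum_{n\in\mathcal N(A)}\mu_n,\qquad p_A=\sum_{S\in A}p_S,\qquad \lambda_A=\sum_{S\in A}\lambda_S .
$$

**Assumption 1 (Stability).** Throughout, $\lambda_A<\mu_A$ for all non-empty $A\subseteq\mathcal S$.

Let $Q=(Q_S)_{S\in\mathcal S}$ be the stationary numbers of jobs of the various types. Under c.o.s., let $\tilde Q$ count only the waiting jobs. Inequalities between vectors are componentwise, $\|\cdot\|$ is the $\ell^1$ norm, and $z^Q=\prod_S z_S^{Q_S}$.

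### 2.2 Product-form distribution

The state of the c.o.c. system is the word $c=(c_1,\dots,c_M)$ that lists the types of the jobs present, oldest first. For $x=(x_S)_{S\in\mathcal S}\ge0$, define
$$
w_x(c)=\prod_{i=1}^M\frac{x_{c_i}}{\mu(c_1,\dots,c_i)},\qquad \mu(c_1,\dots,c_i)=\mu_{\{c_1,\dots,c_i\}} . \tag{1}
$$
The empty word has weight $1$ and service rate $0$. Put $\boldsymbol\lambda=(\lambda_S)_{S\in\mathcal S}$. We use the following result of Gardner et al. [9]; see also [1, Section 2].

*Under Assumption 1 the c.o.c. chain is ergodic, $\sum_c w_{\boldsymbol\lambda}(c)<\infty$, and the stationary distribution is proportional to $w_{\boldsymbol\lambda}$.*

### 2.3 Pooled single-server queues

For non-empty $A\subseteq\mathcal S$, let $G^A\in\mathbb N^{\mathcal S}$ be the stationary queue length vector of the multi-class M/M/1 queue that serves the types in $A$ at rate $\mu_A$. Explicitly, $\mathbb P(\|G^A\|\ge m)=(\lambda_A/\mu_A)^m$, and each of the $\|G^A\|$ jobs independently has type $S\in A$ with probability $p_S/p_A$. Hence
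$$
\mathbb E\big[z^{G^A}\big]=\frac{\mu_A-\lambda_A}{\mu_A-\sum_{S\in A}\lambda_Sz_S},\qquad 
\mathbb E\|G^A\|=\frac{\lambda_A}{\mu_A-\lambda_A}. \tag{2}
$$
We take the vectors $G^A$ to be mutually independent.

## 3 Main results

**Definition 1.** A non-empty set $T^*\subseteq\mathcal S$ is *critical* if it maximizes $p_A/\mu_A$ over all non-empty $A\subseteq\mathcal S$. The *critical arrival rate* is $\lambda^*=\mu_{T^*}/(Np_{T^*})$.

Assumption 1 is equivalent to $\lambda<\lambda^*$. We write $\varepsilon=1-\lambda/\lambda^*$, and $\mathrm{Exp}(1)$ denotes an exponential random variable with unit mean.

### 3.1 Heavy-traffic regime under the local stability conditions

**Theorem 1** ([5, Theorem 1]). *Suppose that $p_A<\mu_A/(N\mu)$ for all non-empty $A\subsetneq\mathcal S$. Then, under both mechanisms,*
$$
\Big(1-\frac\lambda\mu\Big)Q\xrightarrow{d}\mathrm{Exp}(1)\,(p_S)_{S\in\mathcal S}\qquad\text{as }\lambda\uparrow\mu .
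$$

The hypothesis says that $\mathcal S$ is the only critical set, in which case $\lambda^*=\mu$. Theorem 1 is therefore a special case of the next result.

### 3.2 Heavy-traffic regime in a general scenario

**Theorem 2** ([5, Theorem 2]). *Suppose that the critical set $T^*$ is unique. Let $q_S=p_S/p_{T^*}$ for $S\in T^*$ and $q_S=0$ otherwise. Then, under both mechanisms,*
$$
\varepsilon Q\xrightarrow{d}\mathrm{Exp}(1)\,q\qquad\text{as }\lambda\uparrow\lambda^* .
$$

We deduce Theorem 2 from a non-asymptotic bound.

**Proposition 1.** *Let $T\subseteq\mathcal S$ be non-empty, and let $\theta$ be the largest load $\lambda_A/\mu_A$ among the non-empty sets $A\ne T$, with $\theta=0$ if there is no such set. Under both mechanisms, $Q$ and $G^T$ can be coupled so that*
$$
\mathbb E\|Q-G^T\|\le\frac{2N}{1-\theta}. \tag{3}
$$

The right-hand side does not involve the load of $T$. If $T=T^*$ is the unique critical set, then for all $\lambda<\lambda^*$,
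$$
\frac{\lambda_{T^*}}{\mu_{T^*}}=1-\varepsilon,\qquad \theta\le\theta^*:=\max_{\emptyset\ne A\ne T^*}\frac{N\lambda^*p_A}{\mu_A}<1, \tag{4}
$$
where an empty maximum is again $0$. The *unscaled* distance in (3) thus stays bounded in heavy traffic.

**Corollary 1.** *In the setting of Theorem 2, all joint moments of $\varepsilon Q$ converge to those of $\mathrm{Exp}(1)\,q$. Moreover, the Wasserstein-1 distance between $\varepsilon\|Q\|$ and $\mathrm{Exp}(1)$ is at most $\varepsilon\,\big(1+2N/(1-\theta^*)\big)$.*

The first assertion contains [5, Theorem 3], which concerns the case $T^*=\mathcal S$.

## 4 Proofs

The first lemma provides the upper bound for c.o.c., and the second transfers it to c.o.s.

**Lemma 1.** *Under c.o.c., $Q$ has the same distribution as $\sum_{A\in\mathcal C}G^A$, where $\mathcal C$ is a random collection of at most $N$ distinct non-empty subsets of $\mathcal S$, independent of the vectors $G^A$.*

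*Proof.* For $A\subseteq\mathcal S$ and $0\le x\le\boldsymbol\lambda$, let $Z_A(x)\in[1,\infty)$ be the sum of $w_x(c)$ over all words $c$ with letters in $A$. Write $\boldsymbol\lambda z=(\lambda_Sz_S)_S$ for $z\in[0,1]^{\mathcal S}$, and put
$$
\varphi_A(z)=\frac{Z_A(\boldsymbol\lambda z)}{Z_A(\boldsymbol\lambda)},\qquad x_A=\sum_{S\in A}x_S,\qquad A-n=\{S\in A:n\notin S\}.
$$
Then $\varphi_{\mathcal S}$ is the PGF of $Q$, and $\varphi_\emptyset=1$.

Let $A$ be non-empty and let $c$ be a word over $A$. Splitting the servers in $\mathcal N(A)$ into busy and idle ones gives
$$
\mu_A=\mu(c)+\sum_{n\in\mathcal N(A)}\mu_n\,\mathbf 1\{c\text{ is a word over }A-n\}.
$$
Multiply by $w_x(c)$ and sum over $c$. By (1), $\mu(c)w_x(c)=x_{c_M}w_x(c_1,\dots,c_{M-1})$ for non-empty $c$, so the first term on the right contributes $x_AZ_A(x)$. Therefore
$$
(\mu_A-x_A)\,Z_A(x)=\sum_{n\in\mathcal N(A)}\mu_n\,Z_{A-n}(x). \tag{5}
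$$
Dividing (5) at $x=\boldsymbol\lambda z$ by (5) at $x=\boldsymbol\lambda$ and using (2), we get
$$
\varphi_A(z)=\mathbb E\big[z^{G^A}\big]\sum_{n\in\mathcal N(A)}\alpha_{A,n}\,\varphi_{A-n}(z), \tag{6}
$$
where the $\alpha_{A,n}$ are probabilities proportional to $\mu_nZ_{A-n}(\boldsymbol\lambda)$.

Now start from $\mathcal S$, move from $A$ to $A-n$ with probability $\alpha_{A,n}$ until $\emptyset$ is reached, and let $\mathcal C$ consist of the non-empty sets visited. Every step removes a server from $\mathcal N(A)$, so these sets are distinct and there are at most $N$ of them. Iterating (6) shows that $\varphi_{\mathcal S}$ is the PGF of $\sum_{A\in\mathcal C}G^A$. ∎

**Lemma 2.** *The stationary vectors of the two mechanisms can be coupled so that $\tilde Q^{\mathrm{c.o.s.}}\le Q^{\mathrm{c.o.c.}}$.*

*Proof.* Give both systems the same arrivals. Let one Poisson clock of rate $\mu_n$ generate the potential service completions of server $n$ in both. Let $L$ be the set of jobs present under c.o.c., and $W$ the set of jobs waiting under c.o.s.

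An arriving job always joins $L$ and may or may not join $W$. When clock $n$ rings, each of $L$ and $W$ loses its oldest job compatible with $n$, if it has one. Under c.o.c. that job completes, and under c.o.s. it enters service. (If server $n$ is idle under c.o.s., then $W$ contains no such job.)

Both kinds of event preserve the inclusion $W\subseteq L$. Indeed, if the job removed from $L$ belongs to $W$, then it is also the oldest compatible job in $W$, so it leaves $W$ too.

Start the c.o.s. system in stationarity and the c.o.c. system with $L=W$. Then $\tilde Q^{\mathrm{c.o.s.}}(t)\le Q^{\mathrm{c.o.c.}}(t)$ for all $t$. Since the c.o.c. chain is ergodic, the laws of these pairs are tight, and any weak limit point as $t\to\infty$ is the required coupling. ∎

**Remark 1.** Starting both systems empty, the same inclusion shows that the c.o.s. chain is tight. It therefore has a stationary distribution under each of our assignment rules, and the proofs apply to any such distribution.

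*Proof of Proposition 1.* Under c.o.s. we have $Q=\tilde Q+D$, where $D$ counts the jobs in service, so $\|D\|\le N$. Under c.o.c. put $D=0$. Lemmas 1 and 2 give, for either mechanism, a coupling in which
$$
Q\le G^T+Y,\qquad Y=D+\sum_{A\in\mathcal C,\;A\ne T}G^A . \tag{7}
$$
This inequality holds whether or not $T\in\mathcal C$. By (2),
$$
\mathbb E\|Y\|\le N+N\frac{\theta}{1-\theta}=\frac N{1-\theta}.
$$
In particular, $\mathbb E\|Q\|<\infty$.

For the lower bound, let $X=\sum_{S\in T}Q_S$. Under either mechanism, $X$ increases by one at rate $\lambda_T$ and decreases by one at rate at most $\mu_T$. The stationary flows between levels $k$ and $k+1$ balance, so $\lambda_T\mathbb P(X=k)\le\mu_T\mathbb P(X=k+1)$. Multiplying by $k+1$ and summing over $k\ge0$ gives $\lambda_T(\mathbb EX+1)\le\mu_T\mathbb EX$. Hence
$$
\mathbb E\|Q\|\ge\mathbb EX\ge\frac{\lambda_T}{\mu_T-\lambda_T}=\mathbb E\|G^T\|. \tag{8}
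$$

Finally, the vector $G^T+Y-Q$ is non-negative by (7), so
$$
\|Q-G^T\|\le\|Y\|+\|G^T+Y-Q\|=2\|Y\|+\|G^T\|-\|Q\| .
$$
Taking expectations and using (8) yields (3). ∎

*Proof of Theorem 2.* Put $G=G^{T^*}$. By (3) and (4), $\mathbb E\|\varepsilon Q-\varepsilon G\|\to0$, so it suffices to find the limit of $\varepsilon G$. Since $\mathbb P(\|G\|\ge m)=(1-\varepsilon)^m$, we have $\varepsilon\|G\|\xrightarrow{d}\mathrm{Exp}(1)$. In particular, $\|G\|\to\infty$ in probability. The types of these jobs are independent with distribution $q$, so $G/\|G\|\to q$ in probability by the law of large numbers. Thus $\varepsilon G\xrightarrow{d}\mathrm{Exp}(1)\,q$. ∎

*Proof of Corollary 1.* Every load $\lambda_A/\mu_A$ is at most $1-\varepsilon$, so
$$
\mathbb P(\varepsilon\|G^A\|>y)\le(1-\varepsilon)^{y/\varepsilon}\le e^{-y},\qquad y\ge 0.
$$
By (7), $\|Q\|\le N+\sum_A\|G^A\|$. Every moment of $\varepsilon\|Q\|$ is therefore bounded in $\lambda$, and convergence of the moments follows from Theorem 2 by uniform integrability.

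The variable $\varepsilon\|G^{T^*}\|$ is stochastically smaller than $\mathrm{Exp}(1)$ and has mean $1-\varepsilon$, so its Wasserstein-1 distance to $\mathrm{Exp}(1)$ equals $\varepsilon$. The second assertion now follows from (3), (4) and the triangle inequality. ∎

## 5 Outlook

Uniqueness of the critical set enters only through $\theta^*<1$. When several sets are critical, the limit is multi-dimensional [6]. Lemmas 1 and 2 remain valid there, and it would be interesting to recover that limit by a similar comparison.

The bound (3) is explicit in $N$, so it also applies when the number of servers and the load grow together. We have not tried to optimize its dependence on $N$ and $\theta$.

## Appendix: Non-critical job types

The recursion (5) also identifies the unscaled limit of the non-critical types. Let $T=T^*$ be the unique critical set and put $\lambda_S^*=N\lambda^*p_S$.

The *truncated system*, marked by $\circ$, has the types $S\notin T$, with arrival rates $\lambda_S^*$ and compatible servers $S\setminus\mathcal N(T)$. Distinct types may now have the same servers, which affects neither the product forms nor (5). This system is stable: for $A\supsetneq T$, the types in $A\setminus T$ have capacity $\mu_A-\mu_T>\lambda_A^*-\lambda_T^*$.

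**Theorem 3** ([5, Theorem 4]). *Under c.o.c., as $\lambda\uparrow\lambda^*$,*
$$
\big(\varepsilon(Q_S)_{S\in T},\,(Q_S)_{S\notin T}\big)\xrightarrow{d}\big(\mathrm{Exp}(1)(q_S)_{S\in T},\,Q^\circ\big),
$$
*where the two components of the limit are independent. The same holds under c.o.s. with ALIS when $Q$ and $Q^\circ$ are replaced by $\tilde Q$ and $\tilde Q^\circ$.*

*Proof.* Fix $t_S\ge0$. Put $z_S=e^{-\varepsilon t_S}$ for $S\in T$ and $z_S=e^{-t_S}$ otherwise. Let $x=\boldsymbol\lambda z$ and $x^\circ=(\lambda_S^*z_S)_{S\notin T}$. We claim that
$$
\frac{Z_A(x)}{Z_T(x)}\longrightarrow
\begin{cases}Z^\circ_{A\setminus T}(x^\circ)&\text{if }A\supseteq T,\\ 0&\text{otherwise.}\end{cases} \tag{9}
$$
By (5), $Z_T(x)\ge\mu_T/(\mu_T-x_T)\to\infty$. If $A\not\supseteq T$, the system with types $A$ is stable at $\lambda^*$, so $Z_A(x)$ stays bounded. This proves the second case.

The first case is trivial for $A=T$. For $A\supsetneq T$, divide (5) by $Z_T(x)$ and use induction on $|A|$. The coefficient on the left tends to $\mu_A-\mu_T-x^\circ_{A\setminus T}>0$, and the terms with $n\in\mathcal N(T)$ vanish. What remains is the recursion (5) of the truncated system, which proves (9).

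Under c.o.c., $\mathbb E[z^Q]=Z_{\mathcal S}(x)/Z_{\mathcal S}(\boldsymbol\lambda)$. Applying (9) for the given $t$ and for $t=0$ gives
$$
\mathbb E[z^Q]=\frac{Z_T(x)}{Z_T(\boldsymbol\lambda)}\Big(\mathbb E\big[z^{Q^\circ}\big]+o(1)\Big). \tag{10}
$$
The first factor tends to $(1+\sum_{S\in T}q_St_S)^{-1}$, by Theorem 2 for the system with types $T$ only. The joint Laplace transform therefore converges to the required product.

Under c.o.s. with ALIS, let $u=(u_1,\dots,u_k)$ list the idle servers, longest idle first. The word $c$ of waiting jobs has its letters in $\mathcal S-u$, the set of types compatible with none of these servers. By [1, Section 2.2], the stationary probability of $(c,u)$ is proportional to $w_{\boldsymbol\lambda}(c)\,v(u)$, where
$$
v(u)=\prod_{j=1}^k\frac{\mu_{u_j}}{\sum_{S:\,S\cap\{u_1,\dots,u_j\}\ne\emptyset}\lambda_S}.
$$
Hence
$$
\mathbb E\big[z^{\tilde Q}\big]=\frac{\sum_uv(u)Z_{\mathcal S-u}(x)}{\sum_uv(u)Z_{\mathcal S-u}(\boldsymbol\lambda)} .
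$$
Both sums have finitely many terms, and each $v(u)$ has a finite limit. Divide the numerator by $Z_T(x)$ and the denominator by $Z_T(\boldsymbol\lambda)$. By (9), only the lists $u$ disjoint from $\mathcal N(T)$ survive, and for these $v(u)\to v^\circ(u)$. This gives (10) with $\tilde Q$ and $\tilde Q^\circ$, and the conclusion follows as before. ∎
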